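\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\CP}{\mathscr{C\!P}}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\ts}{\overset{2}{\rightharpoonup}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Quenched unfolding and the characterization of\\ stochastic two-scale Young measures}
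\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Young measures are generated by stochastic two-scale convergence, and how they are related to the quenched cluster points and to the limit in the mean. The results hold for every stationary medium, ergodic or not, for every open set, and for every exponent $1\le p\le\infty$. The main tool is an unfolding operator for a single realization: an isometric isomorphism that turns quenched two-scale convergence into weak$^*$ convergence. For $1<p<\infty$ we also characterize the Young measures generated by gradients and give an application to convex homogenization.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the relation between stochastic two-scale convergence \emph{in the mean} \cite{BMW} and \emph{quenched} stochastic two-scale convergence \cite{ZP}. Heida, Neukamm and Varga \cite{HNV} linked the two notions by a Young measure. We remove the restrictions on the medium, the domain and the exponent from their theorem, identify the support of the Young measure, and prove the converse.
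\medskip

Two-scale convergence goes back to Nguetseng \cite{Ng} and Allaire \cite{Al}. In the periodic case the unfolding operator \cite{CDG} converts it into ordinary weak convergence; see \cite{BF} for the exponent $p=1$. A random medium is described by a probability space $(\Omega,\mathcal F,P)$ with measure preserving shifts $\tau_x$, $x\in\R^d$. On an open set $Q\subset\R^d$ the oscillating test functions are
\[
\varphi^\omega_\eps(x):=\varphi(\tau_{x/\eps}\omega,x),
\]
and they can be used in two ways.
\begin{itemize}
\item In the \emph{mean} setting, a random field $u_\eps\in L^p(\Omega\times Q)$ is integrated against $\varphi_\eps^\omega$ in both $x$ and $\omega$. The resulting convergence is weak convergence of $\T_\eps u_\eps(\omega,x):=u_\eps(\tau_{-x/\eps}\omega,x)$, where $\T_\eps$ is the stochastic unfolding operator of \cite{NV,HNV2}.
\item In the \emph{quenched} setting, $\omega$ is frozen and one integrates in $x$ only. Both the limit and the convergent subsequence may depend on $\omega$. The formula for $\T_\eps$ has no meaning for a single realization.
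\end{itemize}
The comparison theorem \cite[Theorem 3.15]{HNV} assumes that $P$ is ergodic, $Q$ is bounded and $1<p<\infty$. It associates with a subsequence of any bounded sequence in $L^p(\Omega\times Q)$ a family $\{\nu_\omega\}$ of probability measures on $L^p(\Omega\times Q)$. The measure $\nu_\omega$ is concentrated on the quenched cluster points, the $p$-th moment is bounded by the lower limit of the norms, and the barycenter is the limit in the mean. Dirac measures lead back to quenched convergence. We know of no stronger comparison result. Nonergodic media are presented in \cite{HNV} as lying outside the quenched theory.
\medskip

We prove the following for all stationary media, all open sets $Q$ and all $1\le p\le\infty$.
\begin{itemize}
\item \emph{Quenched unfolding} (Theorem~\ref{T:unf}). For almost every $\omega$ there are isometric isomorphisms $\T^\omega_\eps:L^p(Q)\to L^p(P_\omega\otimes dx)$, where $P_\omega$ is the ergodic component of $\omega$, which turn quenched two-scale convergence into weak$^*$ convergence.
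\item \emph{Comparison} (Theorem~\ref{T:main}). Every bounded sequence has a subsequence that generates a Young measure. Its support \emph{equals} the closure of the set of quenched cluster points, and $\nu_\omega$ is the almost sure limit of the empirical distributions of the sequence. For $p>1$ the barycenter is the limit in the mean. For $p=1$ there may be a defect, for which we give the sharp bound.
\item \emph{Converse} (Theorem~\ref{T:conv}). A Young measure is generated if and only if it has a finite $p$-th moment and is a Dirac measure on the atoms of $P$. The lower bound for the norms is always attained.
\end{itemize}
For $1<p<\infty$ we characterize the Young measures generated by gradients as well (Theorem~\ref{T:grad}). We also show that the assertion on Dirac measures in \cite{HNV} needs a boundedness proviso (Remark~\ref{R:sharp}). As in \cite{HNV}, the reference measure on $Q$ is the Lebesgue measure; the random measures of \cite{ZP} are not treated.
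\medskip

Several ingredients come from elsewhere. The embedding into a metric space of functionals, and the use of Balder's compactness theorem \cite{Ba84} there, are from \cite{HNV}. Garc\'ia Trillos and Slep\v cev \cite{GS} compare functions on different measure spaces by composing them with transport maps, as our operator does. That weak convergence to a measure with compact connected support can be upgraded to convergence in the $L^\infty$ transport distance is due to Jylh\"a and Rajala \cite{JR}; we need a bijective and measurably parametrized version, which we prove. The description of Young measures by empirical distributions is Balder's $K$-convergence \cite{Ba00}, and the converse uses the classical density of Dirac Young measures \cite{CRV}. The two-scale Young measures of \cite{BBS,BSS} are different objects: they describe point values or micropatterns within one realization.
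\medskip

\textbf{Structure of the paper.} Section~\ref{S:set} fixes the probabilistic setting. Section~\ref{S:main} treats the unfolding operator, the Young measures and the case of gradients, in this order. Section~\ref{S:app} contains the application.

\section{Stationary media and their ergodic components}\label{S:set}

Our only standing hypothesis is the one of \cite{HNV}.

\begin{assumption}\label{A}
$(\Omega,\mathcal F,P)$ is a complete, separable probability space, and $\{\tau_x\}_{x\in\R^d}$ is a group of $P$-preserving maps of $\Omega$ such that $(\omega,x)\mapsto\tau_x\omega$ is $(\mathcal F\otimes\mathcal L(\R^d),\mathcal F)$-measurable.
\end{assumption}

Expectation is denoted by $\ex{\cdot}$. The following reduction is classical, cf.\ \cite{Va}.

\begin{lemma}[Compact model]
There are a compact metric space $K$, a jointly continuous action $\hat\tau$ of $\R^d$ on $K$ and a measurable map $\iota:\Omega\to K$ with $\iota\circ\tau_x=\hat\tau_x\circ\iota$, such that every random variable is almost surely a Borel function of $\iota$.
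\end{lemma}

\begin{proof}
Let $(A_j)$ be dense in the measure algebra, let $(\rho_k)$ be mollifiers, and put $g_{jk}(\omega)=\int\rho_k(y)\mathbf 1_{A_j}(\tau_y\omega)\,dy$. For every $\omega$, the function $x\mapsto g_{jk}(\tau_x\omega)$ belongs to the set $K_k$ of maps $\R^d\to[0,1]$ with Lipschitz constant at most $\|\nabla\rho_k\|_{L^1}$. This set is compact and metrizable under locally uniform convergence. Take $K=\prod_{j,k}K_k$ with the translation action, and $\iota(\omega)=(g_{jk}(\tau_\cdot\,\omega))_{j,k}$. The shifts are strongly continuous on $L^2(\Omega)$ \cite[Section 7.1]{JKO}, so $g_{jk}\to\mathbf 1_{A_j}$ in $L^2(\Omega)$. Hence $\iota$ generates $\mathcal F$ up to null sets.
\end{proof}

Random fields also factor through $\iota$. By Fubini's theorem, changing a random variable $\psi$ on a null set changes $y\mapsto\psi(\tau_y\omega)$ only on a null set, for almost every $\omega$. We may therefore assume from now on that \emph{$\Omega$ is a compact metric space and $\tau$ is jointly continuous}, and we work with Borel representatives. For $p=1$ the limits will be measures, and the chosen topology is then part of the data.
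\medskip

\textbf{Ergodic components.} We use the ergodic decomposition and the ergodic theorem in the following form; see \cite{Va}, \cite[Chapter 10]{Ka} and \cite[Theorem 7.2]{JKO}. There is a Borel family $\{P_\omega\}$ of invariant probability measures, almost all of them ergodic, which is a conditional distribution of $P$ given the invariant $\sigma$-algebra. In particular $\ex{P_\omega}=P$. For each bounded Borel function $\psi$ and almost every $\omega$,
\begin{equation}\label{erg}
\psi(\tau_{\cdot/\eps}\omega)\ws\int_\Omega\psi\,dP_\omega\quad\text{in }L^\infty(\R^d)\text{ as }\eps\to0 .
\end{equation}
If $P$ is ergodic, then $P_\omega=P$ almost surely.

\begin{lemma}[Admissible realizations]\label{L:adm}
There is a Borel set $\Omega_0$ of full measure such that for all $\omega\in\Omega_0$ the measure $P_\omega$ is ergodic, \eqref{erg} holds for all $\psi\in C(\Omega)$, and $\supp P_\omega$ is the closure of the orbit of $\omega$. In particular, $\supp P_\omega$ is connected.
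\end{lemma}

\begin{proof}
The claim on \eqref{erg} follows from the separability of $C(\Omega)$. For an open set $O$, the event $\{\omega\in O,\ P_\omega(O)=0\}$ is null, because $P_\omega(O)$ is a conditional expectation of $\mathbf 1_O$. Using a countable base we get $\omega\in\supp P_\omega$ almost surely. The support is closed and invariant, so it then contains the orbit. By \eqref{erg} the orbit is dense in it.
\end{proof}

\textbf{Two-scale spaces.} Let $Q\subset\R^d$ be open, $1\le p\le\infty$ and $\frac1p+\frac1q=1$. Functions take values in a Euclidean space $\R^m$, which we suppress in the notation. Set
\[
Z=\Omega\times Q,\qquad \lambda=P\otimes dx,\qquad\lambda_\omega=P_\omega\otimes dx .
\]
For $\omega\in\Omega_0$ let $\sB^p_\omega$ be the dual of the closure of $C_c(Z)$ in $L^q(\lambda_\omega)$. Thus $\sB^p_\omega=L^p(\lambda_\omega)$ if $p>1$, while $\sB^1_\omega$ is the space of finite measures on $\supp P_\omega\times Q$, which contains $L^1(\lambda_\omega)$ isometrically. We write $\|v\|_\omega$ for the norm and $v[\varphi]$ for the pairing. The space $\sB^p$ is defined in the same way with $P$ in place of $P_\omega$.

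\section{Quenched unfolding and Young measures}\label{S:main}

Throughout, $(\eps_n)$ is a sequence of positive numbers tending to $0$. For a random field $u_n$ we write $u_n^\omega=u_n(\omega,\cdot)$.

\subsection{The unfolding operator of a single realization}

\begin{defn}
A sequence $(u_n)$ in $L^p(\lambda)$ two-scale converges in the mean to $u\in\sB^p$, written $u_n\ts u$, if $\T_{\eps_n}u_n\ws u$ in $\sB^p$. For $\omega\in\Omega_0$, a sequence $(u_n)$ in $L^p(Q)$ quenched two-scale converges to $v\in\sB^p_\omega$, written $u_n\ts_\omega v$, if it is bounded and
\[
\int_Qu_n\cdot\varphi^\omega_{\eps_n}\,dx\to v[\varphi]\qquad\text{for all }\varphi\in C_c(Z).
\]
\end{defn}

By an \emph{isomorphism} of measure spaces we mean a measure preserving map that has a measure preserving inverse modulo null sets.

\begin{thm}[Quenched unfolding]\label{T:unf}
For $\eps>0$ and $\omega\in\Omega_0$ there are isomorphisms $\Phi^\omega_\eps:(Z,\lambda_\omega)\to(Q,dx)$ which, together with their inverses, are jointly Borel in $\omega$ and their argument, and for which $\T^\omega_\eps u:=u\circ\Phi_\eps^\omega$ has the following properties.
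\begin{enumerate}[label=(\roman*)]
\item $\T^\omega_\eps:L^p(Q)\to L^p(\lambda_\omega)$ is an isometric isomorphism for all $1\le p\le\infty$, and $\T_\eps^\omega(g\circ u)=g\circ\T_\eps^\omega u$ for all Borel maps $g$.
\item For all $\omega\in\Omega_0$, $\varphi\in C_c(Z)$ and $1\le r\le\infty$ we have $\T^\omega_\eps\varphi^\omega_\eps\to\varphi$ in $L^r(\lambda_\omega)$ as $\eps\to0$.
\item For all $\omega\in\Omega_0$ and $1\le p\le\infty$,
\[
u_n\ts_\omega v\quad\Longleftrightarrow\quad\T^\omega_{\eps_n}u_n\ws v\ \text{ in }\sB^p_\omega .
\]
\item Let $\psi$ be a bounded Borel function on $\Omega$. For almost every $\omega$, the convergence in (ii) holds for $\varphi=\psi\otimes\eta$, for all $r<\infty$ and all $\eta\in L^r(Q)$.
\item If $r<\infty$ and $\varphi\in L^r(\lambda)$, then $\big\langle\|\T^\omega_\eps\varphi^\omega_\eps-\varphi\|^r_{L^r(\lambda_\omega)}\big\rangle\to0$.
\end{enumerate}
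\end{thm}
\noindent\textit{(Proved in Section~\ref{P:unf}.)}

\begin{remark}\label{R:test}
In \cite{HNV} the test functions are spanned by countably many products $\psi\otimes\eta$ with $\psi$ bounded and measurable. By (iii) and (iv), in the setting of that paper they define the same convergence as ours for almost every $\omega$. By (i) and (v), for $p<\infty$ the strong convergence $\T_{\eps_n}u_n\to u$ in $L^p(\lambda)$ is equivalent to $\ex{\|\T^\omega_{\eps_n}u_n^\omega-u\|_\omega^p}\to0$.
\end{remark}

\subsubsection{Proof of Theorem~\ref{T:unf}}\label{P:unf}

\begin{proof}
\textit{Step 1. (Reduction to a cube).} Write $Q$ as a locally finite union of closed cubes with disjoint interiors, and fix one such cube $C$. Equip $Y=\Omega\times C$ with a product metric and put
\[
g_\eps(x)=(\tau_{x/\eps}\omega,x),\qquad\sigma=\lambda_\omega|_Y,\qquad\sigma_\eps=(g_\eps)_\#(dx|_C).
\]
Both measures are nonatomic and have mass $|C|$. By Lemma~\ref{L:adm} they are carried by the compact connected set $M=\supp\sigma=\supp P_\omega\times C$, and $\sigma_\eps\to\sigma$ narrowly. We shall construct isomorphisms $G^\omega_\eps:(Y,\sigma)\to(Y,\sigma_\eps)$, with the required Borel dependence, such that
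\begin{equation}\label{unif}
\operatorname*{ess\,sup}_{z\in Y}\dist(G^\omega_\eps(z),z)\to0\quad\text{as }\eps\to0,\qquad\text{for every }\omega\in\Omega_0 .
\end{equation}

\textit{Step 2. (A discrete transport plan).} For each $k\ge1$ fix a finite Borel partition $\{Y_i\}=\{Y^k_i\}$ of $Y$ into sets of diameter at most $1/k$. Write $i\sim j$ if $\dist(Y_i,Y_j)\le1/k$. For $k=0$ take the trivial partition, with $1\sim1$. Put $a_i=\sigma(Y_i)$ and $b_j=\sigma_\eps(Y_j)$. Call $k$ \emph{feasible} if there is a matrix $\pi\ge0$ with row sums $a_i$, column sums $b_j$, and $\pi_{ij}=0$ unless $i\sim j$. By the weighted form of Hall's theorem \cite{Ga}, this is the case if and only if
\begin{equation}\label{hall}
\sum_{j\in J}b_j\le\sum_{i:\ i\sim j\text{ for some }j\in J}a_i\qquad\text{for every index set }J .
\end{equation}
The value $k=0$ is always feasible. We claim that each $k\ge1$ is feasible for all small $\eps$.

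There are finitely many $J$, so we may fix one. Let $A$ be the closure of $M\cap\bigcup_{j\in J}Y_j$. The left side of \eqref{hall} is at most $\sigma_\eps(A)$, and we may assume $A\ne\emptyset$. The right side is at least $\sigma(O)$, where $O=\{z\in M:\dist(z,A)<1/k\}$. If $O=M$, then \eqref{hall} holds for all $\eps$. Otherwise $O\ne A$, since $M$ is connected. Then $O\setminus A$ is a nonempty relatively open subset of $\supp\sigma$, and
\[
\limsup_{\eps\to0}\sigma_\eps(A)\le\sigma(A)<\sigma(O).
\]
This proves the claim.

Let $k=k(\omega,\eps)$ be the largest feasible integer not exceeding $1/\eps$, and let $\pi$ be the corresponding matrix of least Euclidean norm. Both are Borel functions of $\omega$, and $k(\omega,\eps)\to\infty$ as $\eps\to0$.
\smallskip

\textit{Step 3. (From the plan to an isomorphism).} For each $k$ fix a Borel injection $\kappa:Y\to\R$ with $\kappa(Y_i)\subset(i-1,i)$. For a nonatomic measure $\varsigma$ on $Y$ of mass $|C|$ put
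\[
F_\varsigma(z)=\varsigma(\{\kappa\le\kappa(z)\}).
\]
This is an isomorphism from $(Y,\varsigma)$ onto the interval $(0,|C|)$. Its inverse is the quantile function of $\kappa_\#\varsigma$ followed by $\kappa^{-1}$. Both maps are jointly Borel in $\varsigma$ and their argument. Up to null sets, $F_\varsigma$ maps $Y_1,Y_2,\dots$ onto consecutive intervals of lengths $\varsigma(Y_1),\varsigma(Y_2),\dots$.

Cut the $i$-th interval belonging to $\sigma$ into pieces of lengths $\pi_{i1},\pi_{i2},\dots$. Cut the $j$-th interval belonging to $\sigma_\eps$ into pieces of lengths $\pi_{1j},\pi_{2j},\dots$. Let $E$ translate each piece $(i,j)$ of the first subdivision onto the piece $(i,j)$ of the second. Then
\[
G^\omega_\eps=F_{\sigma_\eps}^{-1}\circ E\circ F_\sigma
\]
is an isomorphism with the required Borel dependence. It sends almost every point of $Y_i$ into some $Y_j$ with $i\sim j$, and so moves it by at most $3/k$. This gives \eqref{unif}.
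\smallskip

\textit{Step 4. (Properties of $\T_\eps^\omega$).} On each $\Omega\times C$ let $\Phi^\omega_\eps$ be the $C$-component of $G^\omega_\eps$. The map $g_\eps:(C,dx)\to(Y,\sigma_\eps)$ is an isomorphism whose inverse is the projection onto $C$. Hence $\Phi_\eps^\omega$ is an isomorphism and $g_\eps\circ\Phi^\omega_\eps=G^\omega_\eps$ almost everywhere. This gives (i) and the identity
\[
\T^\omega_\eps\varphi^\omega_\eps=\varphi\circ G^\omega_\eps .
\]
A function $\varphi\in C_c(Z)$ is uniformly continuous and vanishes on all but finitely many of the sets $\Omega\times C$. So (ii) follows from \eqref{unif}. Since $\Phi^\omega_\eps$ preserves measure,
\begin{equation}\label{pair}
\Big|\int_Qu\cdot\varphi_\eps^\omega\,dx-(\T^\omega_\eps u)[\varphi]\Big|\le\|u\|_{L^p(Q)}\,\|\T^\omega_\eps\varphi^\omega_\eps-\varphi\|_{L^q(\lambda_\omega)} .
\end{equation}
Together with (ii) and the uniform boundedness principle, this proves (iii).

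For (iv), choose uniformly bounded $\psi_k\in C(\Omega)$ with $\psi_k\to\psi$ $P$-almost everywhere. For almost every $\omega$ this convergence also holds $P_\omega$-almost everywhere, and \eqref{erg} holds for all the functions $|\psi-\psi_k|$. For such $\omega$ and $\eta\in C_c(Q)$, (i) and (ii) give
\[
\limsup_{\eps\to0}\|\T_\eps^\omega(\psi\otimes\eta)^\omega_\eps-\psi\otimes\eta\|_{L^1(\lambda_\omega)}\le2\|\psi-\psi_k\|_{L^1(P_\omega)}\|\eta\|_{L^1(Q)},
\]
and the right side tends to $0$ as $k\to\infty$. Since $\psi$ is bounded, the convergence holds in $L^r$ as well and extends by density to $\eta\in L^r(Q)$.

Finally, the $r$-th root of the expression in (v) is a seminorm in $\varphi$, bounded by $2\|\varphi\|_{L^r(\lambda)}$. It tends to $0$ on $C_c(Z)$ by (ii) and dominated convergence, and hence on $L^r(\lambda)$.
\end{proof}

\subsection{Two-scale Young measures and their characterization}

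We place the spaces $\sB^p_\omega$ in one metric space. Let $\sD=\{\varphi_1,\varphi_2,\dots\}$ be a countable $\mathbb Q$-linear subspace of $C_c(Z)$ such that each element of $C_c(Z)$ is a uniform limit of elements of $\sD$ supported in a common compact set. The space $X=\R^{\sD}$ is complete and separable under
\[
\varrho(U,U')=\sum_{j\ge1}2^{-j}\min\{1,|U[\varphi_j]-U'[\varphi_j]|\}.
\]
We identify $\sB_\omega^p$ with the set of $\mathbb Q$-linear $U\in X$ for which some $r<\infty$ satisfies $|U[\varphi]|\le r\|\varphi\|_{L^q(\lambda_\omega)}$ for all $\varphi\in\sD$. The least such $r$ is $\|U\|_\omega$. Extended by $+\infty$, it is a Borel function of $(\omega,U)$. Closed balls of $\sB^p_\omega$ are compact in $X$, and on them $\varrho$ induces the weak$^*$ topology. Hence the weak$^*$ Borel subsets of $\sB^p_\omega$ are exactly the Borel sets of $X$ contained in it. For $u\in L^p(Q)$ define $J^\omega_\eps u\in X$ by $(J^\omega_\eps u)[\varphi]=\int_Qu\cdot\varphi^\omega_\eps\,dx$.

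\begin{defn}\label{D:young}
A \emph{Young measure} is a measurable family $\nu=\{\nu_\omega\}_{\omega\in\Omega_0}$ of Borel probability measures on $X$ with $\nu_\omega(\sB^p_\omega)=1$. Its \emph{moment} $M_p(\nu)$ is the $L^p$-norm of $(\omega,v)\mapsto\|v\|_\omega$ with respect to $d\nu_\omega(v)\,dP(\omega)$. A bounded sequence $(u_n)$ in $L^p(\lambda)$ \emph{generates} $\nu$ if
\begin{equation}\label{gen}
\ex{\psi(\omega)f(J^\omega_{\eps_n}u^\omega_n)}\to\ex{\psi(\omega)\int f\,d\nu_\omega}\qquad\text{for all }\psi\in L^1(\Omega),\ f\in C_b(X).
\end{equation}
\end{defn}

The generated Young measure is unique up to a $P$-null set. If $M_p(\nu)<\infty$, H\"older's inequality and $\ex{\lambda_\omega}=\lambda$ show that
\[
\bar\nu[\varphi]:=\ex{\int v[\varphi]\,d\nu_\omega(v)}
\]
defines an element $\bar\nu\in\sB^p$, the \emph{barycenter}. Let $\CP(\omega)$ be the set of all $v\in\sB^p_\omega$ such that $u^\omega_n\ts_\omega v$ along some subsequence, which may depend on $\omega$ and $v$. The support of $\nu_\omega$ is always taken in the weak$^*$ topology of $\sB^p_\omega$.

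\begin{thm}[Comparison of mean and quenched limits]\label{T:main}
Let Assumption~\ref{A} hold, let $Q$ be open and $1\le p\le\infty$, and let $(u_n)$ be bounded in $L^p(\lambda)$. Then some subsequence generates a Young measure $\nu$. It can be chosen so that (i) and (ii) hold for it and for each of its subsequences.
\begin{enumerate}[label=(\roman*)]
\item (Support.) For almost every $\omega$,
\[
\nu_\omega(\CP(\omega))=1\qquad\text{and}\qquad\supp\nu_\omega=\overline{\CP(\omega)}^{\,*}.
\]
For almost every $\omega$ at which $(u_n^\omega)$ is bounded in $L^p(Q)$, even $\supp\nu_\omega=\CP(\omega)$.
\item (Frequencies.) For almost every $\omega$, $\ \frac1N\sum_{n\le N}\delta_{J^\omega_{\eps_n}u_n^\omega}\to\nu_\omega$ narrowly on $X$.
\end{enumerate}
Moreover, every bounded sequence that generates $\nu$ has the following properties.
\begin{enumerate}[label=(\roman*),start=3]
\item (Lower semicontinuity.) Let $H(\omega,v)\in[0,\infty]$ be jointly Borel and sequentially weak$^*$ lower semicontinuous in $v\in\sB^p_\omega$. Then
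\[
\liminf_{n\to\infty}\ex{H(\omega,\T^\omega_{\eps_n}u_n^\omega)}\ge\ex{\int H(\omega,v)\,d\nu_\omega(v)}.
\]
In particular, $M_p(\nu)\le\liminf_n\|u_n\|_{L^p(\lambda)}$.
\item (Limit in the mean.) If $p>1$, or if $p=1$ and the random variables $\|u^\omega_n\|_{L^1(Q)}$ are uniformly integrable, then $u_n\ts\bar\nu$. If $p=1$ and $u_n\ts u$, then
\begin{equation}\label{defect}
M_1(\nu)+\|u-\bar\nu\|_{\sB^1}\le\liminf_{n\to\infty}\|u_n\|_{L^1(\lambda)} .
\end{equation}
\item (Dirac measures.) We have $\nu_\omega=\delta_{v_*(\omega)}$ almost surely if and only if $J^\omega_{\eps_n}u_n^\omega\to v_*(\omega)$ in probability. In that case there is a subsequence along which $u_n^\omega\ts_\omega v_*(\omega)$ for almost every $\omega$ at which this subsequence is bounded in $L^p(Q)$.
\end{enumerate}
\end{thm}

The next theorem shows that these statements leave no further constraint on $\nu$.

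\begin{thm}[Characterization]\label{T:conv}
Let Assumption~\ref{A} hold, let $Q$ be open and $1\le p\le\infty$, and fix any sequence $\eps_n\to0$. A Young measure $\nu$ is generated by a bounded sequence in $L^p(\lambda)$ if and only if
\begin{equation}\label{cond}
M_p(\nu)<\infty\qquad\text{and}\qquad\nu_\omega\text{ is a Dirac measure whenever }P(\{\omega\})>0 .
\end{equation}
The sequence can then be chosen with $\|u_n\|_{L^p(\lambda)}\to M_p(\nu)$ and $u_n\ts\bar\nu$.

If $p=1$ and $P$ has no atoms, then for any prescribed $u\in\sB^1$ it can instead be chosen with $u_n\ts u$ and $\|u_n\|_{L^1(\lambda)}\to M_1(\nu)+\|u-\bar\nu\|_{\sB^1}$.
\end{thm}
\noindent\textit{(Both theorems are proved in Section~\ref{P:young}.)}

\begin{remark}[Other test functions]
By Theorem~\ref{T:unf}(iv), estimate \eqref{pair}, and Theorem~\ref{T:main}(iii) for bounded weakly continuous $H$, the limit \eqref{gen} persists for the test functions of \cite{HNV}. So in the setting of that paper, $\nu$ is the Young measure constructed there.
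\end{remark}

\begin{remark}[Equi-integrable sequences]
If $p=1$ and $(u_n)$ is equi-integrable, then $\nu_\omega$ is almost surely concentrated on $L^1(\lambda_\omega)$. Indeed, write $v=v^a\lambda_\omega+v^s$ with $v^s$ singular. By Lusin's theorem,
\[
H_R(\omega,v):=\int(|v^a|-R)_+\,d\lambda_\omega+|v^s|(Z)=\sup_{\varphi\in\sD,\,|\varphi|\le1}\big(v[\varphi]-R\|\varphi\|_{L^1(\lambda_\omega)}\big),
\]
so (iii) applies to $H_R$. It gives $\ex{\int|v^s|(Z)\,d\nu_\omega}\le\sup_n\int(|u_n|-R)_+\,d\lambda$, and the right side tends to $0$ as $R\to\infty$.
\end{remark}

\begin{remark}[Sharpness]\label{R:sharp}
Let $P$ be nonatomic and $Q$ bounded.
\begin{enumerate}[label=(\alph*)]
\item \emph{The subsequences in (i) and (v) are needed.} Let $u_n=\mathbf 1_{A_n}(\omega)$, where $P(A_n)\to0$ and every $\omega$ lies in infinitely many $A_n$. This sequence generates $\delta_0$, yet $1\in\CP(\omega)$ for all $\omega\in\Omega_0$.
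\item \emph{The boundedness proviso in (v) is needed.} Let $1<p<\infty$, let $\gamma_n$ be independent standard Gaussian variables, and let $B_n\subset Q$ satisfy $0<|B_n|\le2^{-n}$. Put $u_n=\gamma_n(\omega)|B_n|^{-1/p}\mathbf 1_{B_n}(x)$. This sequence is bounded in $L^p(\lambda)$. It generates $\delta_0$, because for every bounded $\varphi$, almost surely,
\[
\Big|\int_Q u_n^\omega\,\varphi^\omega_{\eps_n}\,dx\Big|\le2^{-n/q}|\gamma_n|\sup|\varphi|\to0 .
\]
But $\|u^\omega_n\|_{L^p(Q)}=|\gamma_n|$ is almost surely unbounded along every deterministic subsequence. Boundedness is part of the definition of quenched convergence in \cite{HNV} too. So the last assertion of \cite[Theorem 3.15]{HNV} must be read with this proviso, or as convergence against test functions only, which is what its proof gives.
\item \emph{Without ergodicity the limit space must depend on $\omega$.} For the trivial action, $P_\omega=\delta_\omega$. The quenched limit of $u_n=1$ is the measure $\delta_\omega\otimes dx$, which is singular with respect to $\lambda$.
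\end{enumerate}
\end{remark}

\subsubsection{Proofs of Theorems~\ref{T:main} and \ref{T:conv}}\label{P:young}

We begin with a general fact. Part (a) is \cite[Theorem I]{Ba84}, and part (b) is a form of the Prokhorov--Koml\'os theorem of \cite{Ba00}. We include the short proofs of (b) and (c).

\begin{lemma}\label{L:balder}
Let $S$ be a complete separable metric space, and let $s_n:\Omega\to S$ be measurable maps with tight laws. There are a subsequence and a measurable family $\{\mu_\omega\}$ of probability measures on $S$ such that the following holds along this subsequence and along each further one.
\begin{enumerate}[label=(\alph*)]
\item $\liminf_n\ex{h(\omega,s_n)}\ge\ex{\int h(\omega,s)\,d\mu_\omega(s)}$ for all jointly measurable $h:\Omega\times S\to[0,\infty]$ that are lower semicontinuous in $s$.
\item Almost surely, $\frac1N\sum_{n\le N}\delta_{s_n(\omega)}\to\mu_\omega$ narrowly.
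\item Almost surely, the set of cluster points of $(s_n(\omega))$ equals $\supp\mu_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a subsequence satisfying (a). For bounded $h$ that are continuous in $s$, the inequality becomes a limit with equality.

Let $(f_l)$ be a countable convergence determining family in $C_b(S)$. The bounded variables $\xi_{l,n}=f_l(s_n)-\int f_l\,d\mu_\omega$ tend to $0$ weakly in $L^2(\Omega)$ as $n\to\infty$. After thinning out and relabeling, $|\ex{\xi_{l,n}\xi_{l,n'}}|\le2^{-n}$ whenever $l,n'<n$. Along any further subsequence, the average of the first $N$ of the $\xi_{l,n}$ then has second moment at most $C_l/N$. By the Borel--Cantelli lemma these averages tend to $0$ almost surely along the squares $N=k^2$. By boundedness they do so along all $N$. This proves (b).

The function $h(\omega,s)=\min\{1,\dist(s,\supp\mu_\omega)\}$ is continuous in $s$. It is measurable in $\omega$, since $\dist(s,\supp\mu_\omega)<t$ exactly when the open ball $B_t(s)$ has positive $\mu_\omega$-measure. Thus $\ex{h(\omega,s_n)}\to0$. After thinning out once more, $h(\omega,s_n(\omega))\to0$ almost surely, so all cluster points lie in $\supp\mu_\omega$. Conversely, by (b) the sequence visits every open set of positive $\mu_\omega$-measure infinitely often.
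\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
After a change on a null set, $u_n^\omega\in L^p(Q)$ for all $\omega$. We abbreviate
\[
U_n^\omega=J^\omega_{\eps_n}u_n^\omega,\qquad v_n^\omega=\T^\omega_{\eps_n}u_n^\omega,\qquad r^\omega_n=\|u_n^\omega\|_{L^p(Q)}=\|v_n^\omega\|_\omega .
\]
All three are measurable in $\omega$.
\smallskip

\textit{Step 1. (Compactness).} The sequence $(r_n)$ is bounded in $L^p(\Omega)$. By \eqref{pair} and Theorem~\ref{T:unf}(ii),
\begin{equation}\label{close}
\varrho(U_n,v_n)\to0\quad\text{in probability}.
\end{equation}
It suffices to check \eqref{gen} for $\psi\geq0$ and bounded Lipschitz $f$. So $U_n$ may be replaced by $v_n$ in \eqref{gen}. With $c_\varphi=\big\|\sup_{\tilde\omega}|\varphi(\tilde\omega,\cdot)|\big\|_{L^q(Q)}$ we have
\begin{equation}\label{cphi}
|U^\omega_n[\varphi]|\le c_\varphi r^\omega_n,\qquad|v_n^\omega[\varphi]|\le c_\varphi r_n^\omega .
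\end{equation}
By Tychonoff's theorem and Markov's inequality, the maps $s_n=(v_n,r_n)$ therefore have tight laws in $S=X\times[0,\infty)$. We apply Lemma~\ref{L:balder}, and thin out so that \eqref{close} holds almost surely. The points $s_n(\omega)$ lie in the closed set
\[
\sK_\omega=\{(v,r):v\in\sB^p_\omega,\ \|v\|_\omega\le r\},
\]
so $\supp\mu_\omega\subset\sK_\omega$ almost surely, by (c). Let $\nu_\omega$ be the first marginal of $\mu_\omega$, redefined as $\delta_0$ on the exceptional set. This is a Young measure, and by (a) it is generated by the subsequence. Statement (ii) follows from (b) and the almost sure form of \eqref{close}.
\smallskip

\textit{Step 2. (Support).} A bounded subsequence of $(u_n^\omega)$ has a further subsequence along which $r^\omega_n$ converges. Hence Theorem~\ref{T:unf}(iii) and (c) give
\[
\CP(\omega)=\{v:(v,r)\in\supp\mu_\omega\text{ for some }r\}\qquad\text{almost surely}.
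\]
The sets $\sK_\omega\cap\{r\le R\}$ are compact. So $\CP(\omega)$ is $\sigma$-compact and has full $\nu_\omega$-measure, and its weak$^*$ closure contains $\supp\nu_\omega$.

Conversely, let $(v,r)\in\supp\mu_\omega$ and let $O$ be a weak$^*$ open neighborhood of $v$. The set $\{(v',r')\in\sK_\omega:v'\in O,\ r'<r+1\}$ is relatively open in $\sK_\omega$, because $\varrho$ induces the weak$^*$ topology on balls. It therefore has positive $\mu_\omega$-measure, and $\nu_\omega(O)>0$. Thus $\CP(\omega)\subset\supp\nu_\omega$. If $(r_n^\omega)$ is bounded, then $\supp\mu_\omega$ is compact, and $\CP(\omega)$ is weak$^*$ compact. This proves (i).
\smallskip

\textit{Step 3. (Lower semicontinuity).} Now let $(u_n)$ be any bounded sequence generating $\nu$. Pass to a subsequence that realizes the lower limit in (iii), and apply Step 1 to it. By uniqueness, the first marginal of $\mu_\omega$ is $\nu_\omega$. Apply (a) to the function that equals $H(\omega,v)$ on $\sK_\omega$ and $+\infty$ elsewhere. This gives the inequality. For the moment bound take $H=\|v\|_\omega^p$ if $p<\infty$. If $p=\infty$, take the indicator of $\{\|v\|_\omega>R\}$ with $R>\liminf_n\|u_n\|_{L^\infty(\lambda)}$.
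\smallskip

\textit{Step 4. (Limit in the mean).} For $\varphi\in\sD$, the invariance of $P$ gives $(\T_{\eps_n}u_n)[\varphi]=\ex{U_n[\varphi]}$. By \eqref{gen}, $U_n[\varphi]$ converges in law to the distribution of $v[\varphi]$ under $d\nu_\omega\,dP$. If $(r_n)$ is uniformly integrable, which is automatic for $p>1$, then so is $(U_n[\varphi])$ by \eqref{cphi}. Hence $\ex{U_n[\varphi]}\to\bar\nu[\varphi]$, and $u_n\ts\bar\nu$ by density.

Let $p=1$ and $u_n\ts u$. Pass to a subsequence that realizes the lower limit in \eqref{defect} and satisfies Step 1. Take $\varphi\in\sD$ with $|\varphi|\le1$ on $\supp P\times Q$. Since $\supp P$ is invariant, $r_n-U_n[\varphi]\ge0$ almost surely. By \eqref{close}, $(U_n,r_n)$ converges in law to $\ex{\mu_\omega}$. The portmanteau theorem gives
\[
\lim_n\|u_n\|_{L^1(\lambda)}-u[\varphi]=\lim_n\ex{r_n-U_n[\varphi]}\ge\ex{\int(r-v[\varphi])\,d\mu_\omega}\ge M_1(\nu)-\bar\nu[\varphi].
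\]
Taking the supremum over $\varphi$ yields \eqref{defect}.
\smallskip

\textit{Step 5. (Dirac measures).} If $U_n\to v_*$ in probability, then \eqref{gen} holds with $\delta_{v_*}$. Conversely, if $\nu_\omega=\delta_{v_*(\omega)}$, then (iii) with $H=1-\varrho(v,v_*(\omega))$ gives $\ex{\varrho(v_n,v_*)}\to0$, and we use \eqref{close}. Along a subsequence, $U_n\to v_*$ almost surely. Wherever $(r_n^\omega)$ is bounded, this convergence extends from $\sD$ to $C_c(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
Suppose that $\nu$ is generated. Its moment is finite by Theorem~\ref{T:main}(iii). At an atom $\omega$, \eqref{gen} exhibits $\nu_\omega$ as a narrow limit of Dirac measures, so it is a Dirac measure. For the converse, assume \eqref{cond}.
\smallskip

\textit{Step 1. (Reduction to finitely many profiles).} Let $w_0=0,w_1,w_2,\dots$ enumerate $\sD$. We regard each $w_i$ as an element of $L^p(\lambda_\omega)\subset\sB^p_\omega$, for every $\omega\in\Omega_0$. The continuous, compactly supported functions in the unit ball of $L^p(\lambda_\omega)$ are norming for the predual of $\sB^p_\omega$. By the Hahn--Banach theorem they are weak$^*$ dense in the unit ball of $\sB^p_\omega$. Hence, for $k\ge1$ and $v\in\sB^p_\omega$, there is an index $i$ with
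\begin{equation}\label{select}
\varrho(w_i,v)<1/k\qquad\text{and}\qquad\|w_i\|_\omega<\|v\|_\omega+1/k .
\end{equation}
Let $i_k(\omega,v)$ be the least such index; it is a Borel function. Choose $I_k$ such that $\{i_k>I_k\}$ has $d\nu_\omega\,dP$-measure less than $1/k$, and redefine $i_k=0$ on that set. Put
\[
\alpha^k_i(\omega)=\nu_\omega(\{i_k(\omega,\cdot)=i\}),\qquad\nu^k_\omega=\sum_{i\le I_k}\alpha_i^k(\omega)\,\delta_{w_i}.
\]
On atoms of $P$ the weights $\alpha^k_i$ are $0$ or $1$. Since $\varrho\le1$, for Lipschitz $f$ we have
\begin{equation}\label{nuk}
M_p(\nu^k)\le M_p(\nu)+\frac1k,\qquad\ex{\Big|\int f\,d\nu^k_\omega-\int f\,d\nu_\omega\Big|}\le\frac2k\operatorname{Lip}f .
\end{equation}

\textit{Step 2. (Generation of $\nu^k$).} Let $\theta$ be an isomorphism from the nonatomic part of $(\Omega,P)$ onto an interval. Let $t_n$ be the fractional part of $n\theta$ on that part, and $t_n=0$ on the atoms. If $\beta:\Omega\to[0,1]$ is measurable and takes only the values $0$ and $1$ on atoms, then
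\begin{equation}\label{osc}
\mathbf 1_{\{t_n<\beta\}}\ws\beta\quad\text{in }L^\infty(\Omega).
\end{equation}
On the atoms the two sides are equal. On the nonatomic part, \eqref{osc} for simple $\beta$ is the averaging property of periodic functions, and the general case follows by uniform approximation from above and below. Define
\[
A^k_{i,n}=\Big\{\sum_{j<i}\alpha^k_j\le t_n<\sum_{j\le i}\alpha^k_j\Big\},\qquad u^k_n(\omega,\cdot)=\sum_{i\le I_k}\mathbf 1_{A^k_{i,n}}(\omega)\,(\T^\omega_{\eps_n})^{-1}w_i .
\]
The sets $A_{i,n}^k$, $i\le I_k$, partition $\Omega_0$, and $u_n^k$ is jointly measurable. Its quenched unfolding equals $w_i$ on $A^k_{i,n}$, and $\mathbf 1_{A^k_{i,n}}\ws\alpha^k_i$ by \eqref{osc}. Hence $(u_n^k)_n$ generates $\nu^k$. For $p<\infty$,
\[
\|u^k_n\|^p_{L^p(\lambda)}=\sum_{i\le I_k}\big\langle\mathbf 1_{A^k_{i,n}}\|w_i\|_\omega^p\big\rangle\to M_p(\nu^k)^p .
\]
For $p=\infty$ we have $\|u_n^k\|_{L^\infty(\lambda)}\le M_\infty(\nu^k)$, because $A^k_{i,n}\subset\{\alpha^k_i>0\}$.
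\smallskip

\textit{Step 3. (Diagonal sequence).} For a bounded sequence, \eqref{gen} needs to be checked only for countably many pairs $(\psi,f)$: bounded $\psi$ from a dense subset of $L^1(\Omega)$, and $f$ from a convergence determining family of bounded Lipschitz functions. By Step 2 and \eqref{nuk}, if $k(n)\to\infty$ slowly enough, then $u_n=u_n^{k(n)}$ generates $\nu$ and $\limsup_n\|u_n\|_{L^p(\lambda)}\le M_p(\nu)$. The norms converge by Theorem~\ref{T:main}(iii). Theorem~\ref{T:main}(iv) gives $u_n\ts\bar\nu$; for $p=1$, apply \eqref{defect} to each subsequence that converges in the mean.
\smallskip

\textit{Step 4. (Prescribed defect).} Let $p=1$, let $P$ be nonatomic, and let $u\in\sB^1$. As in Step 1, there are $g_k\in C_c(Z)$ with $g_k\lambda\ws u-\bar\nu$ and $\|g_k\|_{L^1(\lambda)}\le\|u-\bar\nu\|_{\sB^1}$. Put
\[
y^k_n(\omega,x)=k\,\mathbf 1_{\{t_n<1/k\}}(\omega)\,g_k(\tau_{x/\eps_n}\omega,x).
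\]
For $\phi\in C_c(Z;\R)$, the integrals $\int_Q\phi^\omega_{\eps_n}\,dx$ converge boundedly and almost surely to $\int\phi\,d\lambda_\omega$. Apply this to $\phi=g_k\cdot\varphi$ and to $\phi=|g_k|$, and use \eqref{osc}. As $n\to\infty$ we obtain
\[
y^k_n\ts g_k\lambda,\qquad\|y_n^k\|_{L^1(\lambda)}\to\|g_k\|_{L^1(\lambda)},\qquad P(t_n<1/k)\to1/k .
\]
Let $k(n)\to\infty$ slowly, and add $y_n^{k(n)}$ to the sequence of Step 3. This changes the sequence only on events of vanishing probability, so the sum still generates $\nu$. It converges to $u$ in the mean, and the upper limit of its norms is at most $M_1(\nu)+\|u-\bar\nu\|_{\sB^1}$. By \eqref{defect} the norms converge to this value.
\end{proof}

\subsection{Young measures generated by gradients}

Let $1<p<\infty$ and $m=1+d$. Let $W$ be a closed subspace of $W^{1,p}(Q)$ that contains $W_0^{1,p}(Q)$. Write $D=(D_1,\dots,D_d)$ for the generators of the shifts $\psi\mapsto\psi\circ\tau_{he_i}$, and $L^p_{\rm pot}(P_\omega)$ for the closure of the range of $D$ in $L^p(P_\omega)^d$. The elements of $L^p_{\rm pot}(P_\omega)$ have mean zero, so
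\[
\sG_\omega=\big\{(u,\nabla u+\chi):u\in W,\ \chi\in L^p(Q;L^p_{\rm pot}(P_\omega))\big\}
\]
is a closed subspace of $\sB^p_\omega$.

\begin{thm}[Characterization for gradients]\label{T:grad}
Fix any sequence $\eps_n\to0$. A Young measure $\nu$ is generated by $(u_n,\nabla u_n)$ for some bounded sequence $(u_n)$ in $L^p(\Omega;W)$ if and only if \eqref{cond} holds and $\nu_\omega(\sG_\omega)=1$ almost surely. The sequence can then be chosen with $\|(u_n,\nabla u_n)\|_{L^p(\lambda)}\to M_p(\nu)$.
\end{thm}

The proof rests on the next lemma. Its first part is known for ergodic $P$; see \cite{ZP} and \cite[Lemma 3.13]{HNV}.

\begin{lemma}\label{L:grad}
\begin{enumerate}[label=(\roman*)]
\item If $\omega\in\Omega_0$, $u_n\in W$ and $(u_n,\nabla u_n)\ts_\omega(v,\xi)$, then $(v,\xi)\in\sG_\omega$.
\item There are functions $w_0=0,w_1,\dots$ on $Z$ that form a dense subset of $\sG_\omega$ for every $\omega\in\Omega_0$, with the following property. For each $i$ there are $a^\omega_{i,\eps}\in W$, continuous in $\omega$ and uniformly bounded for $\eps\le1$, such that $\T^\omega_\eps(a^\omega_{i,\eps},\nabla a_{i,\eps}^\omega)\to w_i$ in $L^p(\lambda_\omega)$ for every $\omega\in\Omega_0$.
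\end{enumerate}
\end{lemma}

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{L:grad}]
Let $C^1(\Omega)$ be the separable space of those $\psi\in C(\Omega)$ for which $D\psi$ exists and is continuous. Mollification along the shifts, $\psi^\delta=\int\rho_\delta(y)\,\psi\circ\tau_y\,dy$, shows that $C^1(\Omega)$ is a core for $D$ in every $L^p(P_\omega)$. By Theorem~\ref{T:unf}(ii) and density, we also have $\T_\eps^\omega a\to a$ in $L^p(\lambda_\omega)$ for all $a\in L^p(Q)$ and $\omega\in\Omega_0$.

(i) Along a subsequence, $u_n\rightharpoonup u$ in $W$ and $u_n\to u$ in $L^p_{\rm loc}(Q)$. Hence $v=u$. Test functions that depend only on $x$ show that $\int\xi(\cdot,x)\,dP_\omega=\nabla u(x)$. For $\eta\in C_c^\infty(Q)$ and $\psi\in C^1(\Omega)$, insert $\zeta(x)=\eps_n\eta(x)\psi(\tau_{x/\eps_n}\omega)$ into the identity $\int\partial_iu_n\,\partial_j\zeta=\int\partial_ju_n\,\partial_i\zeta$ and pass to the limit. By separability, for almost every $x$ the field $\xi_x=\xi(\cdot,x)$ satisfies
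\[
\int(\xi_{x,i}D_j\psi-\xi_{x,j}D_i\psi)\,dP_\omega=0\qquad\text{for all }\psi\in C^1(\Omega).
\]
Its mollification therefore satisfies $D_j\xi^\delta_{x,i}=D_i\xi^\delta_{x,j}$. It follows that for all $y\in\R^d$,
\[
\xi_x^\delta\circ\tau_y-\xi_x^\delta=D\int_0^1y\cdot\xi_x^\delta\circ\tau_{ty}\,dt\in L^p_{\rm pot}(P_\omega).
\]
Let $\delta\to0$, average over $y\in[0,R]^d$, and let $R\to\infty$. The mean ergodic theorem for the ergodic measure $P_\omega$ gives $\nabla u(x)-\xi_x\in L^p_{\rm pot}(P_\omega)$.

(ii) Enumerate the functions $(a,\nabla a+\sum_l\eta_lD\psi_l)$, where the sum is finite. Here $a$ ranges over a countable dense subset of $W$ containing $0$, the $\psi_l$ over a countable dense subset of $C^1(\Omega)$, and the $\eta_l$ over a countable subset of $C_c^\infty(Q)$ that is dense in $L^p(Q)$. These functions are dense in each $\sG_\omega$. Put
\[
a^\omega_\eps(x)=a(x)+\eps\sum_l\eta_l(x)\psi_l(\tau_{x/\eps}\omega).
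\]
Then $\nabla a^\omega_\eps=\nabla a+\sum_l(\eta_lD\psi_l)^\omega_\eps+O(\eps)$, where the error is uniform and has fixed compact support. Theorem~\ref{T:unf}(ii) gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:grad}]
Necessity follows from Theorem~\ref{T:conv}, Theorem~\ref{T:main}(i) and Lemma~\ref{L:grad}(i).

For sufficiency we repeat Steps 1--3 of the proof of Theorem~\ref{T:conv} with the profiles $w_i$ of Lemma~\ref{L:grad}(ii). By their density, an index with \eqref{select} exists for every $v\in\sG_\omega$, hence for $\nu_\omega$-almost every $v$. Where none exists we set $i_k=0$. In Step 2 we now take
\[
u_n^k(\omega,\cdot)=\sum_{i\le I_k}\mathbf 1_{A^k_{i,n}}(\omega)\,a^\omega_{i,\eps_n}\in W .
\]
By Lemma~\ref{L:grad}(ii) and dominated convergence,
\[
\Big\langle\Big\|\T^\omega_{\eps_n}(u_n^k,\nabla u_n^k)(\omega,\cdot)-\sum_{i\le I_k}\mathbf 1_{A^k_{i,n}}(\omega)\,w_i\Big\|_\omega^p\Big\rangle\to0\qquad\text{as }n\to\infty .
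\]
So $(u_n^k,\nabla u^k_n)$ generates $\nu^k$, and its norms converge to $M_p(\nu^k)$. Step 3 is unchanged.
\end{proof}

\section{Convex homogenization via quenched unfolding}\label{S:app}

Let $Q$ be bounded, $1<p<\infty$, $W=W_0^{1,p}(Q)$ and $f\in L^q(Q)$. Let $V:Z\times\R^d\to\R$ be Borel, convex in the last variable, and such that
\[
\tfrac1C|F|^p-C\le V(z,F)\le C(|F|^p+1).
\]
On $W$ and on $\sG_\omega$, respectively, consider
\[
\cE^\omega_\eps(u)=\int_Q\big(V(\tau_{x/\eps}\omega,x,\nabla u)-fu\big)\,dx,\qquad\cE^\omega_0(u,\xi)=\int_ZV(z,\xi)\,d\lambda_\omega-\int_Qfu\,dx .
\]
Both functionals are convex, continuous and coercive. Let $\sM_\omega\subset\sG_\omega$ be the set of minimizers of $\cE_0^\omega$. We say that $(\eps_n)$ \emph{homogenizes at $\omega$} if $\min\cE^\omega_{\eps_n}\to\min\cE_0^\omega$ and, for every choice of minimizers $u_n$ of $\cE^\omega_{\eps_n}$, all quenched two-scale cluster points of $(u_n,\nabla u_n)$ belong to $\sM_\omega$.

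Almost sure convergence of the minimal energies is classical \cite{DM}. For ergodic media, the two-scale limits of minimizers are identified in \cite[Theorem 4.8]{HNV}, outside a null set that depends on the subsequence \cite[Remark 4.9]{HNV}. The next theorem removes ergodicity and, when $V$ does not depend on $x$, also this dependence.

\begin{thm}
\begin{enumerate}[label=(\roman*)]
\item Every sequence $\eps_n\to0$ has a subsequence that homogenizes at almost every $\omega$. If $u_n^\omega$ are minimizers depending measurably on $\omega$, and $(u_n,\nabla u_n)$ generates $\nu$, then $\nu_\omega(\sM_\omega)=1$ almost surely.
\item If $V$ does not depend on $x$, there is one set of full measure on which every sequence $\eps_n\to0$ homogenizes. If $V$ is in addition strictly convex, then on this set the whole sequence $(u_n^\omega,\nabla u_n^\omega)$ quenched two-scale converges to the unique element of $\sM_\omega$.
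\end{enumerate}
\end{thm}

\begin{proof}
Put $V^\omega_n(\cdot,F)=\T_{\eps_n}^\omega\big(V(\cdot,F)^\omega_{\eps_n}\big)$, defined pointwise by composition with $\Phi^\omega_{\eps_n}$. Then
\[
\cE^\omega_{\eps_n}(u)=\int_ZV_n^\omega(z,\T^\omega_{\eps_n}\nabla u)\,d\lambda_\omega-\int_Qfu\,dx .
\]

\textit{Step 1. (A criterion).} We claim that $(\eps_n)$ homogenizes at $\omega\in\Omega_0$ if
\begin{equation}\label{good}
V^\omega_n(\cdot,F)\to V(\cdot,F)\quad\text{in }L^1(\lambda_\omega)\qquad\text{for all }F\in\mathbb Q^d .
\end{equation}
Convexity and the growth condition make the integrands locally Lipschitz in $F$, uniformly in $z$ and $n$. So \eqref{good} yields $R_n\to\infty$ with
\[
e_n:=\int\sup_{|F|\le R_n}|V_n^\omega-V|\,d\lambda_\omega\to0 .
\]
Let $\xi_n\rightharpoonup\xi$ in $L^p(\lambda_\omega)$, and set $B_n=\{|\xi_n|>R_n\}$ and $\tilde\xi_n=\xi_n\mathbf 1_{Z\setminus B_n}$. Then $\lambda_\omega(B_n)\to0$ and $\tilde\xi_n\rightharpoonup\xi$, and
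\[
\int V^\omega_n(z,\xi_n)\,d\lambda_\omega\ge\int V(z,\tilde\xi_n)\,d\lambda_\omega-e_n-2C\lambda_\omega(B_n).
\]
By convexity, the lower limit of the left side is at least $\int V(z,\xi)\,d\lambda_\omega$. If $\xi_n\to\xi$ strongly, then $\int_{B_n}|\xi_n|^p\,d\lambda_\omega\to0$, and the left side converges to $\int V(z,\xi)\,d\lambda_\omega$.

The second observation and Lemma~\ref{L:grad}(ii) give
\[
\limsup_n\min\cE^\omega_{\eps_n}\le\inf_i\cE^\omega_0(w_i)=\min\cE_0^\omega .
\]
Minimizers are bounded in $W$, uniformly in $n$ and $\omega$. By Theorem~\ref{T:unf}(iii), every subsequence of $(u_n,\nabla u_n)$ therefore has a quenched cluster point, and this lies in $\sG_\omega$ by Lemma~\ref{L:grad}(i). By the first observation, its energy is at most the lower limit of $\min\cE^\omega_{\eps_n}$ along the convergent subsequence. This proves the claim.
\smallskip

\textit{Step 2. (Conclusion).} By Theorem~\ref{T:unf}(v) and a diagonal argument, \eqref{good} holds almost surely along a subsequence. Together with Theorem~\ref{T:main}(i), this proves (i). If $V$ does not depend on $x$, Theorem~\ref{T:unf}(iv) with $\psi=V(\cdot,F)$ and $\eta=1$ gives \eqref{good} for all sequences on one set of full measure. In the strictly convex case $\sM_\omega$ is a single point, and a bounded sequence with only one cluster point converges.
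\end{proof}

\end{document}
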